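\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}

\title[The growth of algebraic root invariants]{The growth of algebraic root invariants and the strong algebraic Bredon--L\"offler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic stem of the algebraic root invariants of the powers of any class in the cohomology of the mod $2$ Steenrod algebra. It follows that the strong algebraic Bredon--L\"offler conjecture is false, and remains false whatever constants are put into it. We prove a replacement for non-nilpotent classes and show that it is asymptotically sharp.
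\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}
We work at the prime $2$ throughout.

Let $P=\F[x^{\pm1}]$, and let $P_k=x^k\F[x]$ be the cohomology of the stunted projective spectrum $\mathbb{RP}_k^\infty$. Taking the coefficient of $x^{-1}$ induces maps
\[\eta_k:\Ext_{\A}^{s,t}(\F,\F)\to\Ext_{\A}^{s,t}(\Sigma P_{-k},\F).\]
By the theorem of Lin, Davis, Mahowald and Adams \cite{ldma}, for each nonzero $\alpha\in\Ext_{\A}^{s,t}(\F,\F)$ there is a largest integer $k=\kappa(\alpha)$ with $\eta_k(\alpha)=0$. The algebraic root invariant $R(\alpha)$ is a coset in $\Ext_{\A}^{s,t+\kappa(\alpha)}(\F,\F)$, so $\kappa(\alpha)$ is the amount by which it raises the stem. Comparison with $\Sq^0$ gives $\kappa(\alpha)\ge t$ (\cite{mr}).

Bredon--L\"offler and Mahowald--Ravenel conjectured that, in positive stems, the root invariant in homotopy at most triples the stem. The \emph{algebraic Bredon--L\"offler conjecture} of Bruner and Greenlees \cite{bg} is the corresponding statement for $\Ext$:
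\begin{equation}\label{weak}
\kappa(\alpha)\le2(t-s)\qquad\text{if }t-s>0.
\end{equation}
They checked it by machine in a range, and Bruner \cite{bru1} proved a weakened form. On the basis of his calculations, Bruner proposed the \emph{strong algebraic Bredon--L\"offler conjecture} (see \cite{bru1,bru2,bru3}), that $\eta_k$ is injective in the stem $n=t-s$ when $s<(k-n)/2$. Equivalently,
\begin{equation}\label{strong}
\kappa(\alpha)\le t+s.
\end{equation}
By the Adams vanishing line, \eqref{strong} would give \eqref{weak} up to an additive constant.

The last entry in the recent table of Zhang and Zhang \cite{zz} places the algebraic root invariant of $h_2^2g\in\Ext_{\A}^{6,32}$ in the $66$-stem. This gives $\kappa=40$, while $t+s=38$. They do not discuss the conjecture and we do not use their entry, but it is earlier evidence that \eqref{strong} is not literally correct. An isolated excess of $2$ leaves open the substance of the conjecture: are there constants $C,C'$ such that $\kappa(\alpha)\le t+Cs+C'$ for every nonzero $\alpha$? We will show that there are none.

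Ma \cite{ma} gives an identification of the $E_2$-term of the Borel $C_2$-equivariant Adams spectral sequence with the $\Ext$ groups of stunted projective spectra, under which the cell filtration becomes the filtration by powers of the Euler class $a$. It turns $\kappa$ into a measure of $a$-divisibility in a ring, just as the equivariant description of \cite{bg} does in homotopy. Divisibility of high powers in a ring can be tested on a cover, and we use the cover by elementary sub-Hopf algebras.

Section \ref{sec-background} sets up this point of view and recalls the results of Palmieri that we need.

In Section \ref{sec-elementary}, we will compute the analogue of $\kappa$ over each maximal elementary sub-Hopf algebra $E_n$. It is the order of vanishing of an explicit power series $\psi_n$ (cf.\ Theorem \ref{elementary}). Shick \cite{shi1,shi2} made a related computation for powers of $v_n$ over $\A(m)$. We deduce that every non-nilpotent class satisfies \eqref{weak}, and also
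\begin{equation}\label{replace}
\kappa(\alpha)\le t+\frac{s+\sqrt{s^2+8st}}{4}
\end{equation}
(cf.\ Theorem \ref{upper}).

In Section \ref{sec-binomial}, we will prove a lemma which passes divisibility from a class on a cover to the powers of that class, modulo terms of high descent filtration (cf.\ Lemma \ref{binomial}). In Section \ref{sec-vanishing}, we will show that these terms vanish (cf.\ Theorem \ref{vanishing} and Theorem \ref{logvanishing}).

In Section \ref{sec-powers}, we will prove our main result, that
\[\lim_{K\to\infty}\frac{\kappa(\alpha^K)}{K}=\min_{n\ge0}\ \ord_x\psi_n\left(\alpha|_{E_n}\right)\]
for every class $\alpha$ (cf.\ Theorem \ref{main}). For each $n$, this produces an infinite family with $\kappa=t+2^ns-o(s)$. Hence no bound of the form $t+Cs+C'$ holds, and \eqref{replace} is asymptotically attained for arbitrarily large values of $t/s$ (cf.\ Corollary \ref{nolinear}).

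In Section \ref{sec-g}, we will give an effective version for $g\in\Ext_{\A}^{4,24}$ which does not depend on Palmieri's theorems:
\[32K-168\lfloor\log_2(56K)\rfloor\le\kappa(g^K)\le32K.\]
The conjectured bound \eqref{strong} is $28K$, so it fails for $g^K$ whenever $K\ge631$ (cf.\ Theorem \ref{gpowers}).

We do not settle \eqref{weak} for nilpotent classes, nor the conjecture in homotopy.

\vskip.1in
\noindent\textbf{Notation:}
\begin{itemize}
\item $\A$ is the Steenrod algebra, and $\A_*=\F[\xi_1,\xi_2,\ldots]$ is its dual, with $\Delta\xi_n=\sum_i\xi_{n-i}^{2^i}\otimes\xi_i$. The dual of a sub-Hopf algebra $\Gamma\subset\A$ is $\Gamma_*$.
\item Modules are graded left modules. They are graded homologically, so $\Sq^i$ lowers degrees by $i$ and $x$ has degree $-1$. Comodules are graded right comodules, and are regarded as modules.
\item $M_{\le t}$ is the submodule of $M$ of elements of degree at most $t$. A module is \emph{connective} if it vanishes in negative degrees, and \emph{finite} if it is finite dimensional.
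\item $D(\Gamma)$ is the derived category of $\Gamma$-modules, with the tensor product over $\F$. The internal shift is $\Sigma$, and the cohomological shift is $[1]$.
\item $H^{s,t}(\Gamma;M)=\Hom_{D(\Gamma)}(\Sigma^t\F,M[s])$. We write $H^{s,t}(M)$ if $\Gamma=\A$, and $\Ext_\Gamma^{s,t}$ if $M=\F$.
\item $Q_k=P/P_k$.
\item For a comodule algebra $W$, we put $\overline W=W/\F$ and $J_W=\overline W[-1]$. The map $j_W:J_W\to\F$ is the fiber of the unit of $W$.
\end{itemize}

\section{Background}\label{sec-background}
\subsection{Root invariants and the Borel Adams spectral sequence}\hfill

The module $\Sigma^t\F$ has a free resolution concentrated in degrees at most $t$. Therefore
\begin{equation}\label{range}
\text{a map which is an isomorphism in degrees $\le t$ induces one on $H^{*,t}$.}
\end{equation}
A bounded below module of finite type is a comodule, and its cohomology is computed by the cobar complex.

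The ring $P$ is an algebra in $\A$-modules, with $\Sq^ix^m=\binom mix^{m+i}$. Its quotient $Q_k$ has the basis $\{x^m:m<k\}$ and lives in degrees greater than $-k$. It is a comodule, with coaction
\begin{equation}\label{coaction}
x^m\mapsto x^m\left(1+\xi_1x+\xi_2x^3+\xi_3x^7+\cdots\right)^m\pmod{x^k}.
\end{equation}
The pairing which takes $(f,f')$ to the coefficient of $x^{-1}$ in $ff'$ is $\A$-linear, and it identifies the dual of $\Sigma P_{-k}$ with $Q_k$. Under this identification, $\eta_k$ is the map $\alpha\mapsto\alpha\cdot1$ from $\Ext_{\A}^{s,t}$ to $H^{s,t}(Q_k)$.

\begin{defn}
For a sub-Hopf algebra $\Gamma\subset\A$ and $\beta\in\Ext_\Gamma^{s,t}$, let
\[\kappa_\Gamma(\beta)=\sup\left\{k:\beta\cdot1=0\text{ in }H^{s,t}(\Gamma;Q_k)\right\}\in\{0,1,2,\ldots,\infty\}.\]
\end{defn}

Thus $\kappa=\kappa_{\A}$. If $k=\kappa(\alpha)$ is finite, then $R(\alpha)$ is the set of lifts of $\alpha\cdot1\in H^{s,t}(Q_{k+1})$ along the inclusion of the submodule spanned by $x^k$.

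In our notation, \cite[Thm.~3.5]{ma} and its proof identify $H^{s,t}(P_w)$ with the group in tridegree $(s,t+w,w)$ of the $E_2$-term of the Borel Adams spectral sequence for the sphere. Multiplication by $a$ corresponds to the inclusion $P_{w+1}\subset P_w$. So $\kappa(\alpha)$ is the largest weight in which $\alpha$ can be represented before $a$ is inverted. We will work directly with the modules $P_w$ and the products $P_w\otimes P_{w'}\to P_{w+w'}$. The second part of the next lemma is the algebraic form of Bruner's Cartan formula \cite{bru1}.

\begin{lem}\label{basic}
For $\alpha\in\Ext_{\A}$ we have $\kappa(\alpha)\le\kappa_\Gamma(\alpha|_\Gamma)$. For $\beta,\beta'\in\Ext_\Gamma$ we have $\kappa_\Gamma(\beta\beta')\ge\kappa_\Gamma(\beta)+\kappa_\Gamma(\beta')$.
\end{lem}

\begin{proof}
The first statement is naturality. For the second, $\kappa_\Gamma(\beta)\ge k$ if and only if $\beta\cdot1\in H^*(\Gamma;P)$ lifts to $H^*(\Gamma;P_k)$, and such lifts can be multiplied.
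\end{proof}

\subsection{Sub-Hopf algebras}\hfill

For a sub-Hopf algebra $B\subset\A_*$, let $\Gamma(B)\subset\A$ be the dual of the quotient $\A_*\hq B$. It acts trivially on every $B$-comodule. For a bounded below comodule $M$ of finite type, there is a change-of-rings isomorphism
\begin{equation}\label{change}
H^{*,*}(M\otimes B)\cong H^{*,*}(\Gamma(B);M),
\end{equation}
under which the unit of $B$ induces restriction.

For $n\ge0$, let $E_n\subset\A$ be the sub-Hopf algebra with
\[(E_n)_*=\F[\xi_{n+1},\xi_{n+2},\ldots]/(\xi_{n+1}^{2^{n+1}},\xi_{n+2}^{2^{n+1}},\ldots).\]
These are the maximal elementary sub-Hopf algebras of $\A$ (see \cite{pal2}). Each $\xi_i$ is primitive in $(E_n)_*$, so
\[S_n:=\Ext_{E_n}=\F[h_{i,j}:i\ge n+1,\ 0\le j\le n],\]
where $h_{i,j}=[\xi_i^{2^j}]$ has bidegree $(1,2^{i+j}-2^j)$.

\begin{thm}[Palmieri]\label{palmieri}\hfill
\begin{enumerate}
\item A class in $\Ext_{\A}$ is nilpotent if and only if it restricts to zero on every $E_n$.
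\item Let $f:F\to\F$ be a map in $D(\A)$, where $F$ is a bounded complex of finite modules. If $f$ restricts to zero in $D(E_n)$ for every $n$, then $f^{\otimes c}=0$ for some $c\ge1$.
\item For each $n\ge0$ there is a class $\alpha_n\in\Ext_{\A}$ which restricts to a positive power of $h_{n+1,n}$ on $E_n$, and to zero on $E_m$ for $m\ne n$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are forms of the nilpotence theorem for the Steenrod algebra; see \cite{pal1} and \cite[\S5.1]{pal3}. Part (3) comes from the main theorem of \cite{pal2}, which says that restriction is an $F$-isomorphism from $\Ext_{\A}$ to the $\A$-invariants in the limit of the cohomology rings of the elementary sub-Hopf algebras. The element $h_{n+1,n}$ is such an invariant.

\section{Root invariants over the elementary sub-Hopf algebras}\label{sec-elementary}
In this section, we will compute $\kappa_{E_n}$ and obtain upper bounds for $\kappa$.

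\begin{defn}
Let $S_n'\subset S_n$ be the subalgebra generated by the $h_{i,j}$ with $i\ge n+2$. Let $\psi_n:S_n\to S_n'[[x]]$ be the $S_n'$-algebra map with
\[\psi_n(h_{n+1,j})=\sum_{i\ge n+2}h_{i,j}\,x^{2^j(2^i-2^{n+1})}\qquad(0\le j\le n).\]
\end{defn}

\begin{thm}\label{elementary}
For every homogeneous $\beta\in S_n$, we have $\kappa_{E_n}(\beta)=\ord_x\psi_n(\beta)$.
\end{thm}

\begin{proof}
Let $z=x^{2^{n+1}}$. All the powers of $x$ that occur in $\psi_n$ are powers of $z$. By \eqref{coaction}, multiplication by $z$ is an $E_n$-linear and locally nilpotent endomorphism of $Q_k$. So $H^*(E_n;Q_k)$ is a module over $S_n[z]$, and the class $1$ is killed by $z^m$ as soon as $2^{n+1}m\ge k$.

For $0\le j\le n$, the cobar differential of $x^{2^j}z^{-2^j}\in Q_k$ is the finite sum
\[\sum_{i\ge n+1}x^{2^j(2^i-2^{n+1})}[\xi_i^{2^j}].\]
Hence $h_{n+1,j}\cdot1=\psi_n(h_{n+1,j})\cdot1$. Since the annihilator of $1$ is an ideal, $\beta\cdot1=\psi_n(\beta)\cdot1$. This is zero if $k\le\ord_x\psi_n(\beta)$.

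For the converse, let $\Lambda=(E_n)_*/(\xi_{n+1})$, a Hopf algebra with cohomology $S_n'$. Consider the substitution
\[\xi_{n+1}\mapsto\sum_{i\ge n+2}\xi_i\,z^{2^{i-n-1}-1},\qquad\xi_i\mapsto\xi_i\quad(i\ge n+2).\]
Modulo any power of $z$, it is a map of Hopf algebras $(E_n)_*[z]\to\Lambda[z]$ over $\F[z]$, because all the $\xi_i$ are primitive and have the same height. Since $z$ is locally nilpotent on $Q_k$, making this substitution in every tensor factor defines $\F[z]$-linear maps
\[\theta:Q_k\otimes(E_n)_*^{\otimes s}\to Q_k\otimes\Lambda^{\otimes s}.\]
The coaction of $(E_n)_*$ on $Q_k$ is
\[x^m\mapsto x^m\Big(1+x^{-1}z\sum_{i\ge n+1}\xi_i\,z^{2^{i-n-1}-1}\Big)^m,\]
and the substitution kills the inner sum. So $\theta$ is a map of cobar complexes when the target is given the trivial $\Lambda$-coaction. The induced map
\[H^*(E_n;Q_k)\to Q_k\otimes S_n'\]
takes $\beta\cdot1$ to $\psi_n(\beta)$ modulo $x^k$. This is nonzero if $k>\ord_x\psi_n(\beta)$.
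\end{proof}

For a monomial $\mu=h_{i_1,j_1}\cdots h_{i_s,j_s}$, put $e(\mu)=2^{j_1}+\cdots+2^{j_s}$.

\begin{lem}\label{order}
Let $\beta\in S_n$ be nonzero of bidegree $(s,t)$. Then $\ord_x\psi_n(\beta)\le t+e(\mu)$ for some monomial $\mu$ of $\beta$.
\end{lem}

\begin{proof}
Write $\psi_n(\beta)=\sum_m\beta_mx^m$. Then $\beta_m\in S_n'$ has internal degree $t+m$. Set $x=1$, and work in the completion of $S_n'$ with respect to the internal degree. We have to bound the lowest degree that occurs in $\sum_m\beta_m$.

Let $Y_{i,j}$, for $i\ge n+2$ and $0\le j\le n$, be variables with the same degrees as the $h_{i,j}$. The algebra map
\[\phi:S_n\to\F[Y_{i,j}],\qquad h_{n+1,j}\mapsto Y_{n+2,j},\qquad h_{i,j}\mapsto Y_{i,j}+Y_{i+1,j}\quad(i\ge n+2)\]
is an isomorphism, with inverse $Y_{i,j}\mapsto h_{n+1,j}+\cdots+h_{i-1,j}$. So $\phi(\beta)\ne0$. The series $\sum_m\beta_m$ is obtained from $\phi(\beta)$ by substituting $\sum_{l\ge i}h_{l,j}$ for $Y_{i,j}$. The lowest term of $\sum_{l\ge i}h_{l,j}$ is $h_{i,j}$, so $\sum_m\beta_m$ is nonzero, and its lowest degree is that of $\phi(\beta)$.

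Each term of $\phi(h_{i,j})$ has degree at most
\[2^{i+j+1}-2^j=2(2^{i+j}-2^j)+2^j.\]
Hence each term of $\phi(\mu)$ has degree at most $2t+e(\mu)$, and the result follows.
\end{proof}

\begin{thm}\label{upper}
Let $\alpha\in\Ext_{\A}^{s,t}$ be non-nilpotent. Then
\[\kappa(\alpha)\le t+\frac{s+\sqrt{s^2+8st}}{4}.\]
If $t-s>0$, then also $\kappa(\alpha)\le2(t-s)$.
\end{thm}

\begin{proof}
By Theorem \ref{palmieri}(1), there is an $n$ with $\alpha|_{E_n}\ne0$. By Lemma \ref{basic}, Theorem \ref{elementary} and Lemma \ref{order}, we have $\kappa(\alpha)\le t+e$, where $e=e(\mu)$ for a monomial $\mu=\prod_lh_{i_l,j_l}\in S_n$ of bidegree $(s,t)$.

Since $j_l\le n$ and $i_l\ge n+1$, we have $e\le2^ns$ and $t\ge(2^{n+1}-1)e$. Therefore
\[st\ge(2^{n+1}s-s)e\ge(2e-s)e.\]
Solving for $e$ gives the first bound.

If $t-s>0$, then $\alpha$ is killed by a power of $h_0$, by the Adams vanishing line \cite{adams2}. Since $h_0$ is nonzero in the domain $S_0$, we must have $n\ge1$. So every $i_l$ is at least $2$, and
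\[t+e=\sum_l2^{i_l+j_l}\le\sum_l2\left(2^{i_l+j_l}-2^{j_l}-1\right)=2(t-s).\qedhere\]
\end{proof}

\section{A binomial lemma}\label{sec-binomial}
If an element of a ring lies in a sum of ideals $I+J$, then its $K$-th power lies in $I^{K-p+1}+J^p$. In this section, we will prove a derived version of this fact, in which $I$ is the ideal of multiples of $x^k$ and $J$ is the fiber of the unit of a comodule algebra.

\begin{lem}\label{binomial}
Let $W$ be a nonzero connective comodule algebra, let $\alpha\in\Ext_{\A}^{s,t}$, and let $k\ge0$. Suppose that $\alpha\cdot1=0$ in $H^{s,t}(Q_k\otimes W)$. For $K,p\ge1$, put
\[l=kK-(k+t)(p-1).\]
Then $\alpha^K\cdot1\in H^{sK,tK}(Q_l)$ lifts along $1\otimes j_W^{\otimes p}:Q_l\otimes J_W^{\otimes p}\to Q_l$.
\end{lem}

\begin{proof}
Let $\Omega$ be the differential graded algebra of noncommutative differential forms on $W$. Thus $\Omega^q=W\otimes\overline W^{\otimes q}$ is spanned by the forms $w_0\,dw_1\cdots dw_q$, and
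\[d(w_0\,dw_1\cdots dw_q)=dw_0\,dw_1\cdots dw_q.\]
It is a differential graded algebra in comodules, and its unit $\F\to\Omega$ is a quasi-isomorphism. For $p\ge1$, the cycles in $\Omega^p$ are spanned by the forms $dw_1\cdots dw_p$. So the inclusion of these cycles is a quasi-isomorphism $J_W^{\otimes p}\to\Omega^{\ge p}$. Its composite with $\Omega^{\ge p}\to\Omega\simeq\F$ is $j_W$ when $p=1$, since $\Omega/\Omega^{\ge1}=W$. By multiplicativity, it is $j_W^{\otimes p}$ in general.

Consider the subcomplex
\[I=P_k\otimes\Omega+P_{-t}\otimes\Omega^{\ge1}\subset P_{-t}\otimes\Omega.\]
The quotient is $(P_{-t}/P_k)\otimes W$. Since $W$ is connective, this agrees with $Q_k\otimes W$ in degrees at most $t$. By \eqref{range} and the hypothesis, $\alpha\cdot1\in H^{s,t}(P_{-t}\otimes\Omega)$ lifts to a class $\gamma\in H^{s,t}(I)$.

The multiplication map $I^{\otimes K}\to P\otimes\Omega$ takes $\gamma^{\otimes K}$ to $\alpha^K\cdot1$. Its image is contained in the subcomplex
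\[\sum_{i=0}^KP_{k(K-i)-ti}\otimes\Omega^{\ge i}\subset P_l\otimes\Omega+P\otimes\Omega^{\ge p}.\]
After reducing modulo $P_l$, we see that $\alpha^K\cdot1\in H^*(Q_l\otimes\Omega)$ lifts to $H^*(Q_l\otimes\Omega^{\ge p})$, as claimed.
\end{proof}

\section{Vanishing lines for descent}\label{sec-vanishing}
In this section, we will show that $1\otimes j_W^{\otimes p}$ is zero on $H^{*,t}$ as soon as $p$ exceeds a small multiple of $t$, for suitable $W$. Vanishing lines of arbitrarily small slope are a familiar consequence of nilpotence theorems \cite{hps}, and one of them is central to \cite{pal2}. We need a version for a finite cover which is uniform in the coefficients, so we give a proof.

Let $B\subset\A_*$ be a sub-Hopf algebra which is polynomial on a finite nonempty set of generators. For $r\ge1$, let $B^{(r)}\subset B$ be the sub-Hopf algebra of $2^r$-th powers. We call a $B$-comodule \emph{$r$-injective} if it is injective over $B\hq B^{(r)}$. The tensor product of an $r$-injective comodule with any $B$-comodule is again $r$-injective.

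\begin{lem}\label{nomaps}
Let $d$ be the lowest positive degree in which $B^{(r)}$ is nonzero; in particular $d\ge2^r$. Let $Z$ be a complex of connective $r$-injective $B$-comodules, concentrated in cohomological degrees $0,\ldots,N$. Let $Y$ be a finite $B$-comodule in degrees at most $T$, where $0\le T<d(p-N)$. Then every map $Y[-p]\to Z$ in the derived category of $B$-comodules is zero.
\end{lem}

\begin{proof}
By filtering $Z$ by its terms and $Y$ by degree, it suffices to show that $\Ext_B^q(\Sigma^e\F,Z^i)=0$ for $q\ge p-N$ and $e\le T$. Since $Z^i$ is $r$-injective, the Cartan--Eilenberg spectral sequence collapses. It identifies this group with $\Ext^q_{B^{(r)}}(\Sigma^e\F,V)$, where $V\subset Z^i$ consists of the $B\hq B^{(r)}$-primitives. As $V$ is connective, the $q$-th term of its reduced cobar complex over $B^{(r)}$ lives in degrees at least $dq$, and $dq>e$.
\end{proof}

The use of a Steinberg module in the next lemma is in the spirit of \cite{mit}.

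\begin{lem}\label{steinberg}
For every $r\ge1$, there is a finite connective $r$-injective $B$-comodule $X$ which is nonzero in degree $0$.
\end{lem}

\begin{proof}
The scheme $U=\Spec B$ is a smooth unipotent group, and its $r$-th Frobenius kernel is $U_r=\Spec(B\hq B^{(r)})$. Let $V=B_{\le D}$, with $D$ so large that $V$ contains the generators of $B$, and let $m=\dim V$. The coaction on $V$ gives a closed embedding $U\to SL(V)$.

Let $X$ be the simple $GL(V)$-module of highest weight $(2^r-1)(m-1,\ldots,1,0)$. Its restriction to $SL(V)$ is the $r$-th Steinberg module, which is injective over the Frobenius kernel $SL(V)_r$ by \cite[II.10.2]{jan}. It is therefore injective over the closed subgroup scheme $U_r$ of this finite group scheme.

The grading of $V$ is a cocharacter of $GL(V)$ which normalizes $U$ and induces the grading of $B$. So it makes $X$ a graded $B$-comodule. Finally, we shift $X$ so that its lowest degree is $0$.
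\end{proof}

\begin{thm}\label{vanishing}
Let $B_0,\ldots,B_N$ be sub-Hopf algebras of $\A_*$ as above, such that each $E_m$ is contained in some $\Gamma(B_n)$. Let $W=B_0\times\cdots\times B_N$. For every $\varepsilon>0$, there is a constant $C\ge1$ with the following property. If $M$ is a comodule concentrated in degrees at least $-b$, if $t+b\ge0$, and if $p\ge\varepsilon(t+b)+C$, then
\[1\otimes j_W^{\otimes p}:M\otimes J_W^{\otimes p}\to M\]
is zero on $H^{*,t}$.
\end{thm}

\begin{proof}
Choose $r\ge1$ with $2^r\ge(N+1)/\varepsilon$. For each $n$, choose a $B_n$-comodule $X_n$ as in Lemma \ref{steinberg}. A nonzero element of degree $0$ gives an inclusion of comodules $\F\to X_n$. Let
\[f_n:F_n=(X_n/\F)[-1]\to\F\]
be its fiber. Since $\Gamma(B_n)$ acts trivially on $X_n$, the inclusion splits over $\Gamma(B_n)$, so $f_n$ restricts to zero there. Hence $f=f_0\otimes\cdots\otimes f_N$ restricts to zero on every $E_m$. By Theorem \ref{palmieri}(2), we have $f^{\otimes c}=0$ for some $c\ge1$. We will show that $C=(N+1)c$ works.

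The cofiber $Z_n$ of $f_n^{\otimes c}$ is obtained from the complex $(X_n\to X_n/\F)^{\otimes c}$ by deleting its top term. It is concentrated in cohomological degrees $0,\ldots,c-1$. Each of its terms is a sum of tensor products which have $X_n$ as a factor, so it is connective and $r$-injective.

Put $T=t+b$ and $q=c+\lfloor T/2^r\rfloor$, so that $T<2^r(q-c+1)$. Let $Y_n=(\overline{B_n}^{\otimes q})_{\le T}$. By Lemma \ref{nomaps}, the composite
\[Y_n[-q]\to J_{B_n}^{\otimes q}\to\F\]
becomes zero in $Z_n$. So it factors through $f_n^{\otimes c}$, in the derived category of $B_n$-comodules and therefore in $D(\A)$. Taking the tensor product over $n$, we find that
\[\bigotimes_nY_n[-q]\to\bigotimes_nJ_{B_n}^{\otimes q}\to\F\]
factors through $f^{\otimes c}$, and hence is zero.

The inclusion $M\otimes\bigotimes_nY_n\subset M\otimes\bigotimes_n\overline{B_n}^{\otimes q}$ is an isomorphism in degrees at most $t$. By \eqref{range}, the map $M\otimes\bigotimes_nJ_{B_n}^{\otimes q}\to M$ is then zero on $H^{*,t}$.

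Finally, the projections $W\to B_n$ give maps $J_W\to J_{B_n}$ over $\F$. Since $p\ge\varepsilon T+C\ge(N+1)q$, the map $j_W^{\otimes p}$ factors through $\bigotimes_nJ_{B_n}^{\otimes q}$. This completes the proof.
\end{proof}

For $B=\F[\xi_1^2]$, the nilpotence theorem can be replaced by the relations $h_j^4=0$ in $\Ext_{\A}$ for $j\ge1$. These follow from $h_{j-1}h_j=0$ and $h_j^3=h_{j-1}^2h_{j+1}$ (\cite{adams1}). The resulting bound is logarithmic.

\begin{thm}\label{logvanishing}
Let $B=\F[\xi_1^2]$, and let $M$ be a comodule concentrated in degrees at least $-b$. If $T=t+b\ge2$ and $p>3\lfloor\log_2T\rfloor$, then $1\otimes j_B^{\otimes p}:M\otimes J_B^{\otimes p}\to M$ is zero on $H^{*,t}$.
\end{thm}

\begin{proof}
Let $r=\lfloor\log_2T\rfloor$. For $1\le j\le r$, let $C_j\subset B$ be the subcomodule spanned by $1$ and $\xi_1^{2^j}$. It is the extension of $\Sigma^{2^j}\F$ by $\F$ which represents $h_j$. So the complex
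\[Z_j=\left(C_j\to\Sigma^{2^j}C_j\to\Sigma^{2\cdot2^j}C_j\to\Sigma^{3\cdot2^j}C_j\right)\]
is the cofiber of $h_j^4$, and $\F\to Z_j$ is a split monomorphism in $D(\A)$. Therefore so is
\[\F\to Z=Z_1\otimes\cdots\otimes Z_r.\]

The complex $Z$ is concentrated in cohomological degrees $0,\ldots,3r$. Its terms are sums of non-negative shifts of $C_1\otimes\cdots\otimes C_r$. Multiplication maps this comodule isomorphically onto $B\hq B^{(r)}=\F[\xi_1^2]/(\xi_1^{2^{r+1}})$, so it is $r$-injective.

Let $Y=(\overline B^{\otimes p})_{\le T}$. We apply Lemma \ref{nomaps} with $N=3r$ and $d=2^{r+1}>T$. It shows that $Y[-p]\to J_B^{\otimes p}\to\F\to Z$ is zero. By the splitting, $Y[-p]\to\F$ is zero in $D(\A)$. We conclude by \eqref{range}, as in the previous proof.
\end{proof}

\section{The root invariants of powers}\label{sec-powers}
In this section, we will show that the upper bound from Section \ref{sec-elementary} is asymptotically exact on powers. For a homogeneous $\alpha\in\Ext_{\A}$, let
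\[\nu(\alpha)=\min_{n\ge0}\ \ord_x\psi_n\left(\alpha|_{E_n}\right).\]
By Theorem \ref{palmieri}(1) and Lemma \ref{order}, it is finite if and only if $\alpha$ is not nilpotent.

\begin{thm}\label{main}
For every $\alpha\in\Ext_{\A}^{s,t}$ and $K\ge1$, we have $\kappa(\alpha^K)\le K\nu(\alpha)$. Moreover,
\[\lim_{K\to\infty}\frac{\kappa(\alpha^K)}{K}=\nu(\alpha).\]
\end{thm}

\begin{proof}
If $\alpha$ is nilpotent, then both sides of the formula are infinite. So assume that $k=\nu(\alpha)$ is finite. Each $\psi_n$ is a ring map into a domain. Hence Lemma \ref{basic} and Theorem \ref{elementary} give $\kappa(\alpha^K)\le kK$.

Choose $N\ge1$ with $2^{N+1}-1\ge t+k$. For $0\le n\le N$, let
\[B_n=\F\left[\xi_1,\ldots,\xi_n,\xi_{n+1}^{2^{n+1}},\ldots,\xi_N^{2^{n+1}}\right].\]
By the coproduct formula, $B_n$ is a sub-Hopf algebra of $\A_*$. We have $E_m\subset\Gamma(B_m)$ for $m\le N$, and $E_m\subset\Gamma(B_N)$ for $m>N$. So Theorem \ref{vanishing} applies to $W=B_0\times\cdots\times B_N$.

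The surjection $\A_*\hq B_n\to(E_n)_*$ is an isomorphism in degrees less than $2^{N+1}-1$, and $Q_k$ lives in degrees greater than $-k$. So the cobar complexes of $Q_k$ over these two Hopf algebras agree in internal degree $t$. By Theorem \ref{elementary} and the definition of $k$, we have
\[\alpha\cdot1=0\quad\text{in}\quad H^{s,t}(\Gamma(B_n);Q_k)\cong H^{s,t}(E_n;Q_k)\]
for each $n\le N$. By \eqref{change}, it follows that $\alpha\cdot1=0$ in $H^{s,t}(Q_k\otimes W)$.

Fix $\varepsilon>0$, and let $C$ be the constant of Theorem \ref{vanishing}. Put
\[p=\left\lceil\varepsilon(t+k)K+C\right\rceil,\qquad l=kK-(k+t)(p-1).\]
By Lemma \ref{binomial}, the class $\alpha^K\cdot1\in H^{sK,tK}(Q_l)$ lifts to $Q_l\otimes J_W^{\otimes p}$. Since $Q_l$ lives in degrees at least $-kK$, Theorem \ref{vanishing} shows that this class is zero. Therefore
\[\kappa(\alpha^K)\ge l\ge kK-\varepsilon(t+k)^2K-(t+k)C.\]
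We divide by $K$, let $K\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{nolinear}
For each $n\ge0$, there are non-nilpotent classes $\alpha\in\Ext_{\A}^{s,t}$, with $s$ arbitrarily large and $t=(2^{2n+1}-2^n)s$, such that
\[\kappa(\alpha)=t+2^ns-o(s)\qquad\text{as }s\to\infty.\]
In particular:
\begin{enumerate}
\item For any constants $C$ and $C'$, there are infinitely many nonzero classes with $\kappa(\alpha)>t+Cs+C'$.
\item The bound \eqref{replace} is attained up to $o(s)$ along each of these families.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\alpha_n$ be as in Theorem \ref{palmieri}(3), with $\alpha_n|_{E_n}=h_{n+1,n}^{s_0}$. The class $h_{n+1,n}$ has internal degree $2^{2n+1}-2^n$, and $\psi_n(h_{n+1,n})$ has order $2^{2n+1}$. So $\nu(\alpha_n)=2^{2n+1}s_0$, and the powers of $\alpha_n$ have the stated properties by Theorem \ref{main}. For (1), take $2^n>C$. For (2), note that $s^2+8st=(2^{n+2}-1)^2s^2$, so the right side of \eqref{replace} is $t+2^ns$.
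\end{proof}

\begin{rmk}
The leading term of $\psi_n$ replaces $h_{n+1,j}$ by $h_{n+2,j}$. For $j=0$, this is the shift from $v_n$ to $v_{n+1}$ predicted by Mahowald and Ravenel \cite{mr}. It exceeds the degree of $\Sq^0$ by exactly $1$ for each factor, which is the rate allowed by \eqref{strong}. For $j>0$ the excess is $2^j$, and this is the source of the counterexamples. Quigley \cite{qui} found a similar shift between exotic periodic families for the motivic Mahowald invariants of the powers of $\eta$.
\end{rmk}

\section{The powers of $g$}\label{sec-g}
In this section, we will make the case $n=1$ of Corollary \ref{nolinear} effective, without using Theorem \ref{palmieri}. Let $B=\F[\xi_1^2]$ and $\Gamma=\Gamma(B)$, so that $\Gamma_*=\A_*/(\xi_1^2)$ and $E_1\subset\Gamma$. The element $\xi_2^2$ is primitive in $\Gamma_*$, and we again write $h_{2,1}\in\Ext_\Gamma^{1,6}$ for its class. Recall that $g$ is the only nonzero element of $\Ext_{\A}^{4,24}$ (\cite{tan}).

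The next lemma is a transgression argument of the kind used in \cite{adams2}.

\begin{lem}\label{grestrict}
The restriction of $g$ to $\Gamma$ is $h_{2,1}^4$.
\end{lem}

\begin{proof}
The reduced cobar complex of a commutative Hopf algebra has a natural cup-$1$ product. If $b$ is a cocycle of cohomological degree $q+1$, then $b\cup_1b$ represents $\Sq^q[b]$ (\cite{may}). Let $\mathcal C_B\subset\mathcal C$ be the reduced cobar complexes of $B$ and $\A_*$. Restriction to $\Gamma$ kills $\mathcal C_B$ in positive cohomological degrees.

Suppose that $c\in\mathcal C^q$ and that $b=dc$ lies in $\mathcal C_B$. Then $c'=c^2+c\cup_1b$ satisfies $dc'=b\cup_1b\in\mathcal C_B$, and $c'$ restricts to the square of the restriction of $c$.

We apply this twice, starting from $c=[\xi_2^2]$, for which $dc=[\xi_1^4|\xi_1^2]$. The cohomology of $\mathcal C_B$ is $\F[h_1,h_2,\ldots]$, with $\Sq^0h_j=h_{j+1}$ and $\Sq^1h_j=h_j^2$. We obtain a cochain $c''$ which restricts to $[\xi_2^2]^4$, such that $dc''\in\mathcal C_B$ represents
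\[\Sq^2\Sq^1(h_1h_2)=\Sq^2(h_1^2h_3+h_2^3)=h_1^4h_4+h_2^4h_3.\]
After adding an element of $\mathcal C_B$ to $c''$, we may assume that
\[dc''=[\xi_1^2]^4[\xi_1^{16}]+[\xi_1^4]^4[\xi_1^8].\]
Since $h_1^4=h_2^4=0$ in $\Ext_{\A}$, there are $u_1,u_2\in\mathcal C$ with $du_1=[\xi_1^2]^4$ and $du_2=[\xi_1^4]^4$. Then
\[c''+u_1[\xi_1^{16}]+u_2[\xi_1^8]\]
is a cocycle of bidegree $(4,24)$ which restricts to $[\xi_2^2]^4$. Its class is nonzero on $E_1$, so it is $g$.
\end{proof}

\begin{thm}\label{gpowers}
For every $K\ge1$, we have
\[32K-168\lfloor\log_2(56K)\rfloor\le\kappa(g^K)\le32K.\]
Thus $R(g^K)$ lies in the stem $52K-O(\log K)$, and $g^K$ violates \eqref{strong} for all $K\ge631$.
\end{thm}

\begin{proof}
By Lemma \ref{grestrict}, we have $g^K|_{E_1}=h_{2,1}^{4K}$, and in particular $g^K\ne0$. Since $\psi_1(h_{2,1})$ has order $8$, the upper bound follows from Lemma \ref{basic} and Theorem \ref{elementary}.

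For the lower bound, the coaction of $\Gamma_*$ on $Q_8$ satisfies
\[x^{-6}\mapsto x^{-6}\left(1+\xi_2^2x^6+\xi_3^2x^{14}+\cdots\right)^{-3}\equiv x^{-6}+\xi_2^2\pmod{x^8}.\]
So $h_{2,1}\cdot1=0$ in $H^*(\Gamma;Q_8)$, that is, $\kappa_\Gamma(h_{2,1})\ge8$. By Lemma \ref{basic} and Lemma \ref{grestrict}, we have $\kappa_\Gamma(g|_\Gamma)\ge32$. By \eqref{change}, this says that $g\cdot1=0$ in $H^{4,24}(Q_{32}\otimes B)$.

Let $r=\lfloor\log_2(56K)\rfloor$. We apply Lemma \ref{binomial} with $W=B$, $k=32$, $t=24$ and $p=3r+1$, so that $l=32K-168r$. It lifts $g^K\cdot1\in H^{4K,24K}(Q_l)$ to $Q_l\otimes J_B^{\otimes p}$. Since $Q_l$ lives in degrees at least $-32K$, Theorem \ref{logvanishing} applies with $T=56K$ and shows that this class is zero. Hence $\kappa(g^K)\ge l$.

For $g^K$, the right side of \eqref{strong} is $28K$, and $l>28K$ exactly when $K>42r$. If $631\le K\le1170$, then $r=15$ and $42r=630$. If $K>1170$, then $r\ge16$ and $K\ge2^r/56>42r$.
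\end{proof}

\begin{rmk}
The threshold $631$ is far from optimal. The powers of $g$ do satisfy \eqref{weak}, which allows $\kappa(g^K)$ to be as large as $40K$. More generally, Theorem \ref{upper} shows that any counterexample to \eqref{weak} has to be nilpotent.
\end{rmk}

\end{document}
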